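\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,framed,enumitem}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}
\newenvironment{proofClaim}
  {\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tmin}{\tau_{\min}}
\newcommand{\eps}{\varepsilon}

\title{A Short Finiteness Proof for the Computation of\\
Instantaneous Dynamic Equilibrium Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

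\begin{document}
\maketitle

\begin{abstract}
In an instantaneous dynamic equilibrium (IDE) of the Vickrey queueing model,
flow only enters edges that begin a currently shortest path to its destination.
Graf and Harks proved that in single-sink networks with piecewise constant
inflow rates an IDE can be computed by finitely many extension phases. We give
a short proof of their theorem. It rests on a single lemma: within a short time
interval with constant inflow into every node, no two phases start with the
same active edges and the same non-empty queues. The argument applies directly
to networks with cycles and allows arbitrary tie-breaking. It also removes the
doubly exponential dependence on the out-degree from the known bound on the
number of phases.
\end{abstract}

\section{Introduction}

Vickrey's fluid queueing model~\cite{Vickrey} describes how congestion develops
in a road network over time. Each edge of a directed graph has a transit time
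and a capacity, and inflow beyond the capacity waits in a queue at the entrance
of the edge. The flows that arise depend on what the drivers know. In a
\emph{dynamic equilibrium (DE)} they foresee all future queues. In an
\emph{instantaneous dynamic equilibrium (IDE)} they see only the present
queues, and at every node they continue along a path that is shortest at that
moment.

Both kinds of equilibria can be built from left to right. An equilibrium known
up to time $\theta$ is continued with constant rates up to some time
$\theta+\alpha$, at which the rates have to be recomputed. Such a step is
called a \emph{phase}. To turn this construction into an algorithm, one has to
exclude that infinitely many phases fit into a bounded time interval. For IDE
in single-sink networks this was achieved by Graf and Harks~\cite{GH}.

\subsection{Our Contribution and Proof Techniques}

We give a simpler proof of their main result~\cite[Theorem~3.7]{GH}.

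\begin{framed}\noindent
Theorem~\ref{thm:main}: In every single-sink network with piecewise constant
inflow rates of bounded support, the $\alpha$-extension algorithm returns an
IDE after finitely many phases, however ties are broken.
\end{framed}

The proof in~\cite{GH} has three layers. At a single node, it counts ``local
phases'' by a nested induction over all possible slopes of the node's distance
label, followed by a second count inside each interval of constant slope. For
acyclic networks, it rearranges the algorithm to work with these local phases.
For general networks, it introduces a third algorithm that maintains an acyclic
superset of the active edges, and bounds how often this set changes.

We replace all three layers by the kind of argument familiar from the simplex
method: \emph{the algorithm does not cycle}. The \emph{state} of the network
records which edges are active and which have a queue, so there are at most
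$4^{|E|}$ states. Suppose that two phases start in the same state within a
short interval of constant node inflows. Then the phases between them can be
arranged in a circle. If a distance label has its smallest slope in one phase
of the circle, it has the same slope in the preceding phase, and hence all the
way round. This leaves no event that could have ended a phase
(Lemma~\ref{lem:key}). The theorem follows by counting states.

The same count shows that there are at most
\[
  (P+1)\cdot 8^{\,|E|\lceil 2LT/\tmin\rceil}
\]
phases (Proposition~\ref{prop:bound}). Here $P$ counts the jumps of the network
inflow rates, $T$ is a time from which on the network is empty, $L$ is a
Lipschitz constant of the labels and $\tmin$ is the least transit time. The
bound of~\cite[Proposition~3.8]{GH} is
$\mathcal{O}\bigl(P\,(2(\Delta+1)^{4^\Delta+1})^{2L|E||V|T/\tmin^2}\bigr)$,
with $\Delta$ the maximum out-degree. Thus, with time measured in units of
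$\tmin$, the base becomes a constant and the exponent loses the factor $|V|$.

\subsection{Related Work}

The construction of equilibria by phases goes back to Koch and
Skutella~\cite{KS} and Cominetti, Correa and Larr\'e~\cite{CCL}, who studied
DE. Graf, Harks and Sering~\cite{GHS} gave the definition of IDE used here,
together with the extension step and the water filling procedure that computes
it. Section~\ref{sec:model} and the appendix present this known material. They
also proved that every IDE in a single-sink network eventually leaves the
network empty (Theorem~\ref{thm:empty}). This is the only result that we use
without proof. It says nothing about phases, and it serves, as in~\cite{GH},
only to provide a finite time horizon. Explicit horizons are given
in~\cite{PoA}.

The closest work is the paper of Graf and Harks~\cite{GH}, and we know of no
shorter proof than theirs. Several of our ingredients come from it. These are
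the convexity of the queue on an unused edge (their Claim~1), the observation
that under constant node inflow some active edge receives at least as much flow
as before (Claim~2), the fact that the state determines the slopes (Claim~3),
the idea of examining the smallest slope of a label (Claim~4), and the
Lipschitz bound on the labels with the resulting time scale (Claim~7 and
Lemma~3.6). We prove each of these facts in the form in which we need it. What
is new is Lemma~\ref{lem:key} and the induction around a circle of phases that
proves it.

\section{Model and the Extension Algorithm}\label{sec:model}

A \emph{single-sink network} consists of a finite directed graph $G=(V,E)$ with
$E\neq\emptyset$, capacities $\nu_e>0$, transit times $\tau_e>0$, a sink $t$
that every node can reach, and network inflow rates
$u_v\colon\R_{\ge0}\to\R_{\ge0}$ for $v\ne t$. The $u_v$ are right-continuous
step functions of bounded support with $P<\infty$ jumps in total. All data are
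rational. We write $\delta^+_v$ and $\delta^-_v$ for the edges leaving and
entering $v$, and put $\tmin\coloneqq\min_e\tau_e$. Edges leaving $t$ lie on no
shortest path to $t$, so we may assume $\delta^+_t=\emptyset$.

A \emph{flow over time} assigns to each edge $e$ locally integrable inflow and
outflow rates $f_e^+,f_e^-\colon\R_{\ge0}\to\R_{\ge0}$, with $f_e^-=0$ on
$[0,\tau_e)$. The \emph{queue length} of $e$ and the \emph{node inflow} of
$v\neq t$ are
\[
  q_e(\theta)\coloneqq\int_0^\theta f_e^+-\int_0^{\theta+\tau_e}f_e^-,
  \qquad
  b_v(\theta)\coloneqq u_v(\theta)+\sum_{e\in\delta^-_v}f^-_e(\theta).
\]
We write $b=(b_v)_{v\ne t}$. The flow is \emph{feasible} if, for all $\theta$,
$v\ne t$ and $e$,
\begin{equation}\label{eq:feasible}
  \sum_{e\in\delta^+_v}f^+_e(\theta)=b_v(\theta),
  \qquad
  f^-_e(\theta+\tau_e)=
  \begin{cases}
    \nu_e&\text{if }q_e(\theta)>0,\\
    \min\{f_e^+(\theta),\nu_e\}&\text{otherwise.}
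  \end{cases}
\end{equation}
The \emph{label} $\ell_v(\theta)$ is the length of a shortest $v$-$t$ path for
the current travel times $c_e(\theta)\coloneqq\tau_e+q_e(\theta)/\nu_e$. The
\emph{slack} of an edge $e=vw$ is
\[
  d_e(\theta)\coloneqq c_e(\theta)+\ell_w(\theta)-\ell_v(\theta)\ge0,
\]
and $e$ is \emph{active} at time $\theta$ if $d_e(\theta)=0$. Let $E_\theta$ be
the set of active edges. The \emph{state} at time $\theta$ is the pair
$\bigl(E_\theta,\{e: q_e(\theta)>0\}\bigr)$.

\begin{defn}
An \emph{IDE} is a feasible flow in which $f_e^+(\theta)>0$ implies
$e\in E_\theta$, for all $e$ and $\theta$.
\end{defn}

\begin{theorem}[{\cite[Theorem~4.6]{GHS}}]\label{thm:empty}
For every IDE in a single-sink network with bounded inflow rates of bounded
support, there is a time $T$ from which on the network is empty. That is,
$u_v(\theta)=0$ and $\int_0^\theta f^+_e=\int_0^\theta f^-_e$ for all
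$v\neq t$, $e\in E$ and $\theta\ge T$.
\end{theorem}

Suppose that we have an \emph{IDE up to time $\theta$}, that is,
right-continuous step functions $f^+_e$ on $[0,\theta)$ and $f_e^-$ on
$[0,\theta+\tau_e)$ that satisfy the above conditions before time $\theta$.
They determine the queues, labels and node inflows at time $\theta$. If $e$ now
receives inflow at rate $z$, its queue changes at rate
\[
  g_e(z)\coloneqq
  \begin{cases}
    z-\nu_e&\text{if }q_e(\theta)>0,\\
    \max\{z-\nu_e,0\}&\text{if }q_e(\theta)=0.
  \end{cases}
\]
We look for inflow rates under which the used edges stay active.

\begin{defn}
A \emph{split} at time $\theta$ consists of rates $x\in\R^E_{\ge0}$ and
\emph{slopes} $(\lambda_v)_{v\in V}$ and $(\sigma_e)_{e\in E}$, with
$\lambda_t=0$ and $\sigma_e=g_e(x_e)/\nu_e+\lambda_w$ for $e=vw$, such that for
every $v\ne t$
\begin{equation}\label{eq:split}
  \sum_{e\in\delta_v^+}x_e=b_v(\theta),
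  \qquad
  \lambda_v=\min\{\sigma_e : e\in\delta^+_v\cap E_\theta\},
\end{equation}
and such that $x_e>0$ only on \emph{tight} edges. Here an edge is tight if it
is active and attains the minimum in~\eqref{eq:split}.
\end{defn}

\begin{lemma}\label{lem:split}
A split exists. Its slopes depend only on $b(\theta)$ and the state at
time~$\theta$.
\end{lemma}

The proof is by water filling and is recalled in Appendix~\ref{app}. Given a
split, we continue the flow for $s\ge0$ by
\begin{equation}\label{eq:extend}
  f_e^+(\theta+s)\coloneqq x_e,\qquad
  f_e^-(\theta+\tau_e+s)\coloneqq x_e-g_e(x_e),
\end{equation}
and consider for every edge $e=vw$ the two affine functions
\begin{equation}\label{eq:affine}
  q_e(\theta)+s\,g_e(x_e)\qquad\text{and}\qquad
  d_e(\theta)+s\,(\sigma_e-\lambda_v).
\end{equation}
The \emph{step length} $\alpha$ is the least $s>0$ such that $b$ jumps at
$\theta+s$ or one of the initially positive functions~\eqref{eq:affine} reaches
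zero. If there is no such $s$, then $\alpha=\infty$.

\begin{lemma}\label{lem:extend}
The continuation~\eqref{eq:extend} is an IDE up to time $\theta+\alpha$. For
$0\le s\le\alpha$, the labels at time $\theta+s$ are
$\ell_v(\theta)+s\lambda_v$, and the queues and slacks are given
by~\eqref{eq:affine}.
\end{lemma}

\begin{proof}
A function in~\eqref{eq:affine} that starts at zero has non-negative slope, so
all of them are non-negative for $s\le\alpha$. The formula for the queues and
the conditions~\eqref{eq:feasible} follow from \eqref{eq:split},
\eqref{eq:extend} and the definition of $g_e$. With the numbers
$\ell_v(\theta)+s\lambda_v$ in place of the labels, the slack of $e$ at time
$\theta+s$ is the second function in~\eqref{eq:affine}. It is non-negative on
all edges and zero on the tight ones. Following tight edges from any node leads
to $t$, since $\ell(\theta)$ strictly decreases along them. Hence these numbers
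are the shortest path distances, and the tight edges stay active.
\end{proof}

Repeating this step gives Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{The $\alpha$-extension algorithm, after \cite{GHS,GH}}\label{alg}
\KwIn{A single-sink network}
\KwOut{An IDE $f$}
Set $\theta_0\leftarrow0$, and $f^-_e\leftarrow0$ on $[0,\tau_e)$ for all $e$\;
\For{$k=0,1,2,\dots$}{
  Choose any split $(x^k,\lambda^k,\sigma^k)$ at time $\theta_k$ and compute
  its step length $\alpha$\;
  Extend $f$ by \eqref{eq:extend} up to time
  $\theta_{k+1}\leftarrow\theta_k+\alpha$\;
  \lIf{$\alpha=\infty$}{\Return $f$}
}
\end{algorithm}

We call $[\theta_k,\theta_{k+1})$ \emph{phase $k$}. By Lemma~\ref{lem:extend},
a bounded phase ends with one of three \emph{events}: $b$ jumps, an inactive
edge becomes active, or a queue runs empty.

\section{Finiteness of the Extension Algorithm}\label{sec:finite}

We first fix a time scale on which active edges cannot form a cycle. Since
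$f^-_e\le\nu_e$, the node inflow $b_v$ never exceeds
$L_v\coloneqq\max u_v+\sum_{e\in\delta^-_v}\nu_e$. The travel time of $e=vw$
therefore has slope between $-1$ and $L_v/\nu_e$. So the length of every simple
path, and hence every label, is Lipschitz with constant
\[
  L\coloneqq\sum_{e=vw\in E}\max\{1,L_v/\nu_e\}.
\]
Put $\eps\coloneqq\tmin/(2L)$ and note that $\eps<\tmin$.

\begin{lemma}\label{lem:key}
Let $i<j$ be phases such that $\theta_j-\theta_i<\eps$ and $b$ is constant on
$[\theta_i,\theta_j]$. Then the states at $\theta_i$ and $\theta_j$ are
different.
\end{lemma}

\begin{proof}
Suppose that the states are equal. By Lemma~\ref{lem:split}, phases $i$ and $j$
then have the same slopes as well. Throughout, $k$ ranges over $\{i,\dots,j\}$,
with $k>i$ whenever we refer to $k-1$. We can use \emph{cyclic induction}: if a
property of the initial state and the slopes of phase $k$ always passes from
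$k$ to $k-1$, then it holds for all $k$ or for none. Indeed, from any $k$ it
passes down to $i$, so it holds for $j$, and from there it passes to every
index.

Let $A$ be the set of edges that are active at one of the times
$\theta_i,\dots,\theta_j$. For $vw\in A$, the difference $\ell_v-\ell_w$ is at
least $\tmin$ at that time, and it varies by less than $2L\eps=\tmin$ on
$[\theta_i,\theta_j]$. Thus $\ell_w(\theta_i)<\ell_v(\theta_i)$. Let
$m_v\coloneqq\min_k\lambda^k_v$. We show by induction over the nodes, in order
of increasing $\ell_v(\theta_i)$, that
\begin{equation}\label{eq:goal}
  \lambda^k_v=m_v\quad\text{and}\quad\sigma_e^k\ge m_v
  \qquad\text{for all $k$ and all }e\in A\cap\delta_v^+.
\end{equation}
This is trivial for the sink, so let $v\ne t$. Every edge $e=vw\in A$ satisfies
\begin{equation}\label{eq:mono}
  x_e^{k-1}\le x^k_e\quad\Longrightarrow\quad\sigma_e^{k-1}\le\sigma_e^k.
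\end{equation}
To see this, note that $\lambda_w^{k-1}=\lambda^k_w$ by induction, so we only
have to compare the slopes of $q_e$ before and after $\theta_k$. If
$q_e(\theta_k)>0$, they are $x_e^{k-1}-\nu_e$ and $x^k_e-\nu_e$. If
$q_e(\theta_k)=0$, the first is at most zero and the second at least zero. The
following two claims now give~\eqref{eq:goal}.

\begin{claim}\label{cl:edge}
If $e\in A\cap\delta^+_v$ and $\sigma^k_e\le m_v$, then
$\sigma^k_e=\lambda_v^k=m_v$.
\end{claim}

\begin{proofClaim}
Consider the property ``$e$ is inactive at $\theta_k$ and
$\sigma_e^k\le m_v$''. If it holds for $k$, then $x_e^{k-1}=0$, because used
edges are still active at the end of a phase. By~\eqref{eq:mono} we get
$\sigma_e^{k-1}\le m_v\le\lambda_v^{k-1}$. So the slack of $e$ does not
increase in phase $k-1$, and $e$ is inactive at $\theta_{k-1}$ as well. The
property thus passes from $k$ to $k-1$. As $e\in A$, it fails for some $k$, and
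hence for all $k$. Therefore $\sigma^k_e\le m_v$ implies that $e$ is active at
$\theta_k$, and then $m_v\le\lambda_v^k\le\sigma_e^k\le m_v$.
\end{proofClaim}

\begin{claim}\label{cl:label}
We have $\lambda_v^k=m_v$ for all $k$.
\end{claim}

\begin{proofClaim}
The equality holds for some $k$, so it suffices to pass it from $k$ to $k-1$.
The edges leaving $v$ that are tight in phase $k$ form a non-empty set.
Together they receive all of $b_v$ in phase $k$, and at most $b_v$ in phase
$k-1$. One of them therefore has $x_e^{k-1}\le x_e^k$. Now \eqref{eq:mono}
gives $\sigma_e^{k-1}\le\sigma^k_e=\lambda_v^k=m_v$, and Claim~\ref{cl:edge}
gives $\lambda_v^{k-1}=m_v$.
\end{proofClaim}

By~\eqref{eq:goal}, on $[\theta_i,\theta_j]$ all labels are affine and the
slack of every edge $e=vw\in A$ is non-decreasing. This slack vanishes
somewhere, hence at $\theta_i$, hence at $\theta_j$ (the states are equal), and
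hence throughout. It follows that no edge becomes active at $\theta_j$, and
that $q_e=\nu_e(\ell_v-\ell_w-\tau_e)$ is affine for $e\in A$. Edges outside
$A$ receive no flow, so their queues are non-increasing. Every queue is thus
monotone on $[\theta_i,\theta_j]$. A queue running empty at $\theta_j$ would
therefore be positive at $\theta_i$, which is impossible as the states are
equal. Finally, $b$ does not jump at $\theta_j$. So phase $j-1$ ends without an
event, a contradiction.
\end{proof}

It remains to count.

\begin{theorem}\label{thm:main}
In every single-sink network with piecewise constant inflow rates of bounded
support, Algorithm~\ref{alg} returns an IDE after finitely many phases, however
the splits are chosen.
\end{theorem}

\begin{proof}
Let $N_r$ be the number of phases that start before time $r\eps$, so $N_0=0$.
The function $b$ can jump only at a jump of some $u_v$ or at a time
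$\theta_k+\tau_e$. If $\theta_k+\tau_e<(r+1)\eps$, then $\theta_k<r\eps$.
Hence, if $N_r$ is finite, $[r\eps,(r+1)\eps)$ splits into at most $1+P+|E|N_r$
half-open intervals on which $b$ is constant. By Lemma~\ref{lem:key}, at most
$4^{|E|}$ phases start in each of them. This gives
\begin{equation}\label{eq:rec}
  N_{r+1}\le N_r+4^{|E|}\,\bigl(1+P+|E|N_r\bigr),
\end{equation}
so every $N_r$ is finite. The phases therefore cover $\R_{\ge0}$, and by
Lemma~\ref{lem:extend} they define an IDE. Take $T$ as in
Theorem~\ref{thm:empty}. On $[T,\infty)$ all queues and node inflows vanish and
all slacks are constant. So no event occurs after $T$, and there are only
finitely many phases.
\end{proof}

Solving the recursion gives an explicit bound.

\begin{prop}\label{prop:bound}
If the constructed IDE leaves the network empty from time $T$ on, then
Algorithm~\ref{alg} has at most $(P+1)\cdot8^{|E|\lceil 2LT/\tmin\rceil}$
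phases.
\end{prop}

\begin{proof}
Put $M_r\coloneqq N_r+P+1$. Then $M_0=P+1$, and \eqref{eq:rec} yields
$M_{r+1}\le(1+|E|\,4^{|E|})M_r\le8^{|E|}M_r$. No phase starts after $T$, so for
$r=\lceil T/\eps\rceil$ there are at most $N_r+1\le M_r$ phases.
\end{proof}

\begin{remark}
A phase requires one shortest path computation, one water filling per node and
a minimum over finitely many candidates for $\alpha$. All of this can be done
in rational arithmetic. Algorithm~\ref{alg} is therefore an exact combinatorial
algorithm with finite running time.
\end{remark}

\begin{remark}
As formulated in~\cite[Algorithms~1 and~3]{GH}, a phase lasts until $b$ or the
set of active edges changes. Cutting these phases further whenever a queue runs
empty gives phases of Algorithm~\ref{alg}, since at the start of each piece the
inflow rates and the right derivatives of the labels define a split. Our
results thus cover that formulation as well, whichever topological orders it
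uses.
\end{remark}

\section{Conclusions and Open Questions}

The extension algorithm for single-sink IDE is finite because a state can recur
only after a node inflow has jumped or time $\eps$ has passed, and because the
jumps caused by a phase are delayed by at least $\tmin$. The resulting bound is
still exponential in the time horizon, whereas the example
in~\cite[Section~4.1]{GH} has linearly many phases. We do not know whether, in
a fixed network, the number of phases is polynomial in $P$ and $T$. Nor do we
know whether the factor $4^{|E|}$ in~\eqref{eq:rec} can be replaced by a
polynomial. Finally, our proof uses that the slopes of a split are determined
node by node, starting at the sink. The slopes of a DE are coupled across the
whole network, so the argument does not carry over to DE as it stands.

\appendix
\section{Water Filling}\label{app}

The construction below is the water filling procedure of~\cite{GHS}.

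\begin{proof}[Proof of Lemma~\ref{lem:split}]
Inactive edges get $x_e=0$. We treat the nodes $v\ne t$ in order of increasing
$\ell_v(\theta)$, so that $\lambda_w$ is already determined for every active
edge $e=vw$. Below, $e$ ranges over these edges. The function
$h_e(z)\coloneqq g_e(z)/\nu_e+\lambda_w$ is non-decreasing, and a split has
$\sigma_e=h_e(x_e)$.

\emph{Existence.} For a level $\lambda\ge h_e(0)$, the largest $z$ with
$h_e(z)=\lambda$ is $y_e(\lambda)\coloneqq\nu_e(1+\lambda-\lambda_w)$. For
$\lambda<h_e(0)$ put $y_e(\lambda)\coloneqq0$. These functions are
non-decreasing, right-continuous and unbounded. Let $\lambda_v$ be the least
$\lambda\ge\min_e h_e(0)$ with $\sum_e y_e(\lambda)\ge b_v(\theta)$. The left
limits $y_e(\lambda_v-)$ sum to at most $b_v(\theta)$. We can therefore
greedily choose $x_e\in[y_e(\lambda_v-),y_e(\lambda_v)]$ with sum
$b_v(\theta)$. Edges with $h_e(0)>\lambda_v$ get $x_e=0$. All other edges have
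$h_e(x_e)=\lambda_v$, and there is at least one of them. This
gives~\eqref{eq:split}, with flow on tight edges only. Since each $y_e$ has two
affine pieces, finitely many rational operations suffice.

\emph{Uniqueness of the slopes.} The conditions on a split involve only
$b(\theta)$ and the state. Suppose that two splits $x,\tilde x$ for these data
agree in the $\lambda_w$ but have $\lambda_v<\tilde\lambda_v$. Every edge
leaving $v$ that is tight for $x$ satisfies
$h_e(x_e)=\lambda_v<\tilde\lambda_v\le h_e(\tilde x_e)$, and so
$x_e<\tilde x_e$. There is at least one such edge, and under $x$ these edges
already receive all of $b_v(\theta)$, a contradiction. Thus all $\lambda_v$ are
unique. They determine the remaining slopes: an active edge $e=vw$ has
$\sigma_e=\max\{\lambda_v,h_e(0)\}$, and an inactive one has
$\sigma_e=g_e(0)/\nu_e+\lambda_w$.
\end{proof}

\end{document}
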